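\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}{Example}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title{Insiders and Crowds:\\ Large Bug Bounty Contests without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a bug bounty contest, agents with private costs decide whether to search for a bug, and the first finder wins a prize. Gersbach, Mamageishvili and Pitsuwan showed that, as the crowd grows, the probability of success tends to a Poisson limit that depends on the cost distribution only through the lowest cost. Their result concerns the symmetric equilibrium. We extend it to all equilibria and compare it with all schemes that reward finders. First, we give a necessary and sufficient condition for the equilibrium to be unique at every prize. Second, we determine the exact range of limiting success probabilities compatible with a given lowest cost. It is an explicit interval, and the Poisson limit is its lower end. Third, we characterize the limits of equilibria: they consist of insiders, who search with non-vanishing probability, and a Poisson fringe. Fourth, we give an exact one-variable test for the Poisson limit to be the only limit equilibrium. Fifth, we characterize when no reward scheme beats that limit. Lastly, for every cost distribution, no scheme beats winner-takes-all with the best number of invitees by more than a factor $\gamma\approx1.382$, and this constant is tight.
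\end{abstract}

\section{Introduction}

An organization that runs a bug bounty program chooses the reward and the list of invitees, but it cannot choose who searches. Each researcher weighs a private cost against the chance of reporting first, and that chance falls when others join. The organization therefore needs to know how much security a given reward buys once the program is open to everyone.

\citet{gmp}, henceforth GMP, study this question in a contest with binary participation, following \citet{gk} and \citet{sl}. Each of $n$ agents can pay a private cost to find the bug with probability $q$, and the first finder receives $V$. Their main result on large contests (Proposition~8) states that the probability of success tends to
\begin{equation}\label{eq:gmp}
P_\infty=1-e^{-q\kappa},\qquad\text{where}\quad \lc=V\,\frac{1-e^{-q\kappa}}{\kappa}
\end{equation}
and $\lc>0$ is the lowest possible cost. If $\lc=0$, the limit is one. The model is presented for general search tasks in \citet{crowd}, and \citet{gpb} extend the limit to several real and artificial bugs.

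Formula \eqref{eq:gmp} and its extension describe the symmetric equilibrium. GMP exclude other equilibria by an assumption on the slope of best responses, and give a two-agent example in which they exist. Likewise, their proof that winner-takes-all is optimal (Proposition~15) compares anonymous rank-order prizes at symmetric equilibria. Work on auctions with participation costs suggests that both restrictions matter. \citet{ty} relate asymmetric cutoff equilibria to the curvature of the type distribution, and \citet{cy} show that an optimal auction may treat identical bidders differently.

We remove both restrictions. First, the equilibrium is unique for all $n$ and $V$ if and only if $c\,(2-qF(c))$ is strictly increasing, where $F$ is the cost distribution. Second, across all equilibria and all distributions with lowest cost $\lc>0$, the limiting probabilities of success fill an explicit interval from $P_\infty$ to a value $\overline P>P_\infty$. Thus \eqref{eq:gmp} is the worst case. Third, we describe all limits of equilibria. Fourth, we find the exact condition under which \eqref{eq:gmp} is the only limit equilibrium. Fifth, we determine when an open winner-takes-all contest is optimal among all schemes that reward finders, including those that discriminate by identity. Finally, a designer who keeps winner-takes-all and only chooses the number of invitees secures, in the symmetric equilibrium, a fraction $1/\gamma\approx0.7236$ of the optimum. No larger fraction can be guaranteed.

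Section~\ref{sec:model} sets out the game. Section~\ref{sec:analysis} studies its equilibria, and Section~\ref{sec:ext} turns to general reward schemes. Section~\ref{sec:disc} compares our hypotheses with those of GMP and states the limits of our results. Section~\ref{sec:concl} sums up. All propositions are proved in the Appendix.

\section{Model}\label{sec:model}

We use the model of GMP. The costs of the $n$ agents are private, independent, and drawn from a continuous distribution function $F$ that is strictly increasing on its support $[\lc,\uc]$, where $0\le\lc<\uc\le\infty$. We regard $F$ as a function on $\mathbb R$, and assume a density $f$ only where we say so. Agents decide simultaneously whether to search. A searcher pays her cost and, independently of the others, finds the bug with probability $q\in(0,1]$ at a time uniform on $[0,1]$. The first finder receives $V$. We assume $\lc<qV$, since otherwise nobody searches.

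Let $x_i\in[0,q]$ be the ex-ante probability that agent $i$ finds the bug, and let $\bx=(x_1,\dots,x_n)$. The bug is still undiscovered at time $t$ with probability $Q_{\bx}(t)=\prod_j(1-tx_j)$. The \emph{probability of success} is $P(\bx)=1-Q_{\bx}(1)$. If agent $i$ searches, her expected reward is
\begin{equation}\label{eq:ci}
c_i(\bx)=qV\int_0^1\prod_{j\ne i}(1-tx_j)\dt .
\end{equation}
She searches if her cost is below this \emph{threshold} and abstains if it is above. Up to null sets of types, the Bayes--Nash equilibria are therefore the solutions of
\begin{equation}\label{eq:eqm}
x_i=qF(c_i(\bx)),\qquad i=1,\dots,n .
\end{equation}
Thresholds may lie outside $[\lc,\uc]$, so \eqref{eq:eqm} covers agents who always or never search.

Define
\[
\phi_n(x)=\int_0^1(1-tx)^{n-1}\dt=\frac{1-(1-x)^n}{nx},\qquad
\zeta(\lambda)=\int_0^1e^{-\lambda t}\dt,\qquad a=\frac{\lc}{qV}.
\]
The equation $x=qF(qV\phi_n(x))$ has a continuous non-increasing right-hand side. Hence there is exactly one symmetric equilibrium. We write $x_n^*$ for its common coordinate, $c_n^*=qV\phi_n(x_n^*)$ for its threshold, and $P_n=1-(1-x_n^*)^n$. We allow $n=1$, for which $P_1=qF(qV)$.

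Let $\lambda^*$ solve $\zeta(\lambda^*)=a$, with $\lambda^*=\infty$ if $\lc=0$. In the notation of \eqref{eq:gmp}, $\lambda^*=q\kappa$ and $P_\infty=1-e^{-\lambda^*}$.

\section{Equilibrium Analysis}\label{sec:analysis}

We first ask when asymmetric equilibria exist. We then bound their probability of success and describe their limits.

\subsection{Equilibrium Characterization}

For $n\ge2$, let
\[
\beta_n(x)=\frac{\int_0^1t(1-tx)^{n-2}\dt}{\int_0^1(1-tx)^{n-2}\dt}\le\frac12 .
\]

\begin{proposition}\label{prop:unique}
Fix $F$ and $q$.
\begin{itemize}
\item[(i)] For a given $n\ge2$, the equilibrium is unique for every $V$ if and only if
\begin{equation}\label{eq:unique}
c'-c>q\,\beta_n(qF(c))\,\bigl[c'F(c')-cF(c)\bigr]\qquad\text{for all }0<c<c'.
\end{equation}
\item[(ii)] The equilibrium is unique for every $n$ and every $V$ if and only if $c\,(2-qF(c))$ is strictly increasing on $(0,\infty)$.
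\end{itemize}
\end{proposition}

The condition in (ii) holds for every $F$ that is concave on $[0,\infty)$, because then $(cF)'\le2F$. For $F(c)=c^\alpha$ on $[0,1]$, it holds exactly when $q(1+\alpha)\le2$.

\subsection{Probability of Success}

Suppose $\lc>0$. Let $k\ge1$ be the largest integer with $\phi_k(q)>a$. This is the largest number of sure searchers who would each expect more than $\lc$. For $j=0,\dots,k-1$, let $s_j\in(0,q]$ be the unique solution of
\[
\int_0^1(1-tq)^j(1-ts_j)^{k-j}\dt=a .
\]
It exists because the integral exceeds $a$ at $s_j=0$ and is at most $a$ at $s_j=q$. Set
\begin{equation}\label{eq:Pbar}
\overline P=1-\min\Bigl\{(1-q)^k,\ \min_{0\le j<k}(1-q)^j(1-s_j)^{k+1-j}\Bigr\}.
\end{equation}
Like $P_\infty$, this number depends on $F$ only through $\lc$.

\begin{proposition}\label{prop:range}
Fix $q$, $V$ and $\lc$.
\begin{itemize}
\item[(i)] For every $F$ and $n\ge2$, every equilibrium satisfies
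\[
P(\bx)\ge1-(1-P_n)^{(n-1)/n}.
\]
Hence $\liminf_nP(\bx^n)\ge P_\infty$ for every sequence $\bx^n$ of $n$-agent equilibria. If $\lc=0$, then $P(\bx^n)\to1$.
\item[(ii)] If $\lc>0$, then for every $F$ and $n$, every equilibrium satisfies $P(\bx)\le\overline P$.
\item[(iii)] If $\lc>0$, then $P_\infty<\overline P$. For each $p\in(P_\infty,\overline P)$ there is a distribution with lowest cost $\lc$ and bounded density under which, for all large $n$, some equilibrium has $P(\bx)=p$.
\end{itemize}
\end{proposition}

By (i), asymmetric play loses at most the contribution of one agent. By (iii), the gain from asymmetric play need not vanish in a large crowd. Since $\overline P<1$ exactly when $q<1$, GMP's conclusion that an unlimited crowd does not guarantee discovery holds in all equilibria whenever $\lc>0$ and $q<1$.

\subsection{Large Contests}

Throughout this subsection $\lc>0$. We list the coordinates of each profile $\bx^n$ in non-increasing order and pad with zeros. We say that $\bx^n$ \emph{converges} to $(\lambda;x_1,x_2,\dots)$ if
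\[
x_i^n\to x_i\ \text{ for each }i\qquad\text{and}\qquad\sum_ix_i^n\to\lambda+\sum_ix_i<\infty .
\]
Agents with $x_i>0$ are \emph{insiders}. The number $\lambda\ge0$ is the expected number of finders in the \emph{fringe} of individually negligible agents, which acts like the population of a Poisson game \citep{myerson}.

\begin{definition*}
Let $\lambda\ge0$, let $q\ge x_1\ge x_2\ge\dots\ge0$ be summable, and put $Q(t)=e^{-\lambda t}\prod_i(1-tx_i)$. Then $(\lambda;x_1,x_2,\dots)$ is a \emph{limit equilibrium} if
\begin{gather}
x_i=qF\Bigl(qV\int_0^1\frac{Q(t)}{1-tx_i}\dt\Bigr)\quad\text{for all }i,\label{eq:L1}\\
\int_0^1Q(t)\dt\le a,\quad\text{with equality if }\lambda>0.\label{eq:L2}
\end{gather}
Its probability of success is $1-Q(1)$.
\end{definition*}

The form of $Q$ is the classical Laguerre--P\'olya form for limits of polynomials with positive roots. The only limit equilibrium without insiders is $(\lambda^*;0,0,\dots)$. We call it the \emph{Poisson limit}.

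\begin{proposition}\label{prop:limit}
For every $F$ with $\lc>0$:
\begin{itemize}
\item[(i)] Let $F_n\to F$ uniformly, where each $F_n$ has lowest cost $\lc$ (for instance, $F_n=F$). Every sequence of $n$-agent equilibria under $F_n$, with $n\to\infty$, has a subsequence that converges to a limit equilibrium. The probability of success converges along it.
\item[(ii)] Conversely, every limit equilibrium is the limit of equilibria under some such sequence $F_n$.
\item[(iii)] Every limit equilibrium with an insider has a probability of success strictly above $P_\infty$.
\end{itemize}
\end{proposition}

A limit equilibrium may have many insiders with different thresholds. Yet to decide whether insiders can exist, it is enough to test a single one. For $\lambda\in[0,\lambda^*)$, let
\[
\hat x(\lambda)=qF(qV\zeta(\lambda))>0,\qquad D(\lambda)=\int_0^1e^{-\lambda t}\bigl(1-t\hat x(\lambda)\bigr)\dt .
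\]
Here $\hat x(\lambda)$ is one agent's best response to a fringe $\lambda$, and $qVD(\lambda)$ is what a further entrant would then expect. The relevant condition says that one agent cannot deter the cheapest entrant:
\begin{equation}\label{eq:C}
D(\lambda)>a\qquad\text{for all }\lambda\in[0,\lambda^*).\tag{C}
\end{equation}
Write $\beta(\lambda)=\int_0^1te^{-\lambda t}\dt/\zeta(\lambda)$.

\begin{proposition}\label{prop:test}
Fix $q$ and a distribution $F$ with $\lc>0$.
\begin{itemize}
\item[(i)] The Poisson limit is the only limit equilibrium if and only if \eqref{eq:C} holds. In that case, along every sequence of equilibria, the expected number of searchers tends to $\kappa$ and $P(\bx^n)\to P_\infty$.
\item[(ii)] If $D(0)\le a$, or if $D(\lambda)<a$ for some $\lambda<\lambda^*$, then there are equilibria $\bx^n$ under $F$ itself with $\liminf_nP(\bx^n)>P_\infty$. For all but countably many $V$, this hypothesis is equivalent to the failure of \eqref{eq:C}.
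\item[(iii)] We have $P(\bx^n)\to P_\infty$ for every $V$ and every sequence of equilibria if and only if $c\,(1-qF(c)/2)>\lc$ for all $c>\lc$.
\item[(iv)] Suppose $F$ has a density, and let $f^*=1/(q\lc\,\beta(\lambda^*))$. If \eqref{eq:C} holds and $\limsup_{c\downarrow\lc}f(c)<f^*$, then the equilibrium is unique for all large $n$. If $\liminf_{c\downarrow\lc}f(c)>f^*$, then the hypothesis of (ii) holds.
\end{itemize}
\end{proposition}

\subsection{Uniform Cost Distribution}

For uniform costs, \eqref{eq:C} reduces to one inequality. Put $c=qV\zeta(\lambda)$. If $c\le\uc$, then
\[
qV\bigl(D(\lambda)-a\bigr)=(c-\lc)\Bigl(1-\frac{q^2V}{\uc-\lc}\int_0^1te^{-\lambda t}\dt\Bigr),
\]
and the last factor falls as $c$ rises. If $c\ge\uc$, then $D(\lambda)=\int_0^1e^{-\lambda t}(1-tq)\dt$ rises with $c$. So it suffices to check \eqref{eq:C} at $c=\min\{\uc,qV\}$.

\begin{example}
Take $V=1$, $q=1/2$ and $\lc=1/4$, as in GMP's numerical illustration. Then $k=3$, $P_\infty\approx0.797$ and $\overline P\approx0.913$. Let $F$ be uniform on $[1/4,\uc]$. Since $\int_0^1e^{-t}(1-t/2)\dt=1/2=a$, condition \eqref{eq:C} holds if and only if $\uc>(1-e^{-1})/2\approx0.316$. Otherwise $(1;\frac12,0,0,\dots)$ is a limit equilibrium, with probability of success $1-1/(2e)\approx0.816$.

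If $\uc\le7/24$, then for every $n\ge3$ it is also an equilibrium for three agents to search always and the rest never. The three each expect $7/24$, and an entrant would expect $15/64<\lc$. The bug is then found with probability $0.875$.\qed
\end{example}

\section{Extensions}\label{sec:ext}

Since insiders raise the limiting probability of success, a designer may want to create them. We ask when this pays and how much it can gain.

\subsection{General Reward Schemes}

A \emph{reward scheme} invites finitely many agents, who again decide simultaneously. It pays non-negative amounts to finders, at most $V$ in total, and nothing to anyone else. Payments may depend on the finders' identities, on their finding times, and on a lottery drawn after the search. This includes rank-order prizes, personal prizes, handicaps and priority lists. Let $\mathrm{OPT}_n$ be the supremum of the probability of success over all equilibria of all schemes with $n$ agents, and let $\mathrm{OPT}=\sup_n\mathrm{OPT}_n$. Since $P_n\to P_\infty$, we have $\mathrm{OPT}\ge P_\infty$.

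\begin{proposition}\label{prop:open}
Let $\lc>0$. Then $\mathrm{OPT}=P_\infty$ if and only if
\begin{equation}\label{eq:open}
q\,cF(c)\ge-\lc\,\ln(1-qF(c))\qquad\text{for all }c\in(\lc,qV].
\end{equation}
\end{proposition}

For GMP's specification $F\sim\mathcal U[1/4,5/4]$, $V=1$, $q=1/2$, put $x=qF(c)\le1/8$. Condition \eqref{eq:open} reads $x(1+8x)\ge-\ln(1-x)$, which is true. No scheme and no crowd size can then improve on $P_\infty\approx0.797$.

\subsection{Choosing the Number of Invitees}

When \eqref{eq:open} fails, the ratio $\mathrm{OPT}/P_\infty$ can be arbitrarily large. If $\uc=qV$ and $\lc\uparrow qV$, then $P_\infty\to0$, while a single invitee succeeds with probability $q$. Limiting the number of invitees recovers most of the loss.

For $z\in(0,1]$, let $m(z)\ge2$ be the integer with $1/m(z)<z\le1/(m(z)-1)$, and let $w(z)=z\,(z-1/m(z))$.\footnote{The same size classes underlie the harmonic bin-packing algorithm of \citet{ll}.} Call a finite list $z_1,\dots,z_\ell\in(0,1]$ with sum $Z$ \emph{admissible} if
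\begin{equation}\label{eq:adm}
Z(Z-1)\le\sum_iw(z_i).
\end{equation}
Let $\gamma$ be the supremum of the sums of admissible lists. Lemma~\ref{lem:gamma} shows that
\[
1.38197\le\gamma\le1.382 .
\]

\begin{proposition}\label{prop:gamma}
For all $F$, $q$, $V$ and $n$,
\[
\mathrm{OPT}\le\gamma\,\sup_{m\ge1}P_m\qquad\text{and}\qquad\mathrm{OPT}_n\le(1+\gamma)\max_{1\le m\le n}P_m .
\]
Neither $\gamma$ nor $1+\gamma$ can be replaced by a smaller constant.
\end{proposition}

The first bound applies when the pool of potential invitees is unlimited, and the second when it has a fixed size. Both compare the best equilibrium of any scheme with the symmetric equilibrium of winner-takes-all.

\section{Discussions}\label{sec:disc}

\subsection{The Slope Assumption}

Assumption~1 of GMP requires that the slope of one agent's best response in another's threshold never has absolute value one. By \eqref{eq:ci}, this says that
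\[
q^2Vf(c)\int_0^1t\prod_{l\ne i,j}(1-tx_l)\dt\ne1
\]
for all $c$ in the support and all $x_l\in[0,q]$. The integral takes every value between $\int_0^1t(1-tq)^{n-2}\dt$ and $1/2$, and the former tends to zero. Imposed for all large $n$, the assumption thus forces $q^2Vf<2$ everywhere. With $c=qV\zeta(\lambda)$, this gives $qVD(\lambda)\ge c-q^2VF(c)/2>\lc$, which is \eqref{eq:C}. GMP's limit for the probability of success is therefore a special case of Propositions~\ref{prop:range}(i) and~\ref{prop:test}(i).

\subsection{Scope}

The converse in Proposition~\ref{prop:limit}(ii) allows a vanishing perturbation of $F$. We do not claim that every limit equilibrium is approached under $F$ itself. For unperturbed $F$, Proposition~\ref{prop:test} leaves undecided the at most countably many prizes at which $D$ touches $a$ only at positive $\lambda$ and never falls below it. Section~\ref{sec:ext} does not cover sequential invitations, cost reports made before the search, or rewards for artificial bugs.

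\section{Conclusion}\label{sec:concl}

In a large bug bounty contest, the Poisson limit is a guarantee that holds in every equilibrium and for every cost distribution. It is the only limit equilibrium exactly when no single agent can deter entry. Otherwise insiders can raise the probability of success, at most to $\overline P$. A designer who can choose the size of the crowd gains at most a factor $\gamma$ from any other way of dividing the reward among finders. It would be useful to know the corresponding constants when agents differ in skill.

\begin{thebibliography}{99}
\bibitem[Border(1991)]{border} Border, K.~C. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 59(4):1175--1187.
\bibitem[Celik and Yilankaya(2009)]{cy} Celik, G. and Yilankaya, O. (2009). Optimal auctions with simultaneous and costly participation. \emph{The B.E. Journal of Theoretical Economics}, 9(1).
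\bibitem[Edmonds(1970)]{edmonds} Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach.
\bibitem[Gersbach et~al.(2023a)]{gmp} Gersbach, H., Mamageishvili, A., and Pitsuwan, F. (2023a). Decentralized attack search and the design of bug bounty schemes. arXiv:2304.00077.
\bibitem[Gersbach et~al.(2023b)]{crowd} Gersbach, H., Mamageishvili, A., and Pitsuwan, F. (2023b). Crowdsearch. CEPR Discussion Paper 18529.
\bibitem[Gersbach et~al.(2024)]{gpb} Gersbach, H., Pitsuwan, F., and Blieske, P. (2024). Artificial bugs for crowdsearch. arXiv:2403.09484.
\bibitem[Ghosh and Kleinberg(2016)]{gk} Ghosh, A. and Kleinberg, R. (2016). Optimal contest design for simple agents. \emph{ACM Transactions on Economics and Computation}, 4(4).
\bibitem[Lee and Lee(1985)]{ll} Lee, C.~C. and Lee, D.~T. (1985). A simple on-line bin-packing algorithm. \emph{Journal of the ACM}, 32(3):562--572.
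\bibitem[Myerson(1998)]{myerson} Myerson, R.~B. (1998). Population uncertainty and Poisson games. \emph{International Journal of Game Theory}, 27:375--392.
\bibitem[Sarne and Lepioshkin(2017)]{sl} Sarne, D. and Lepioshkin, M. (2017). Effective prize structure for simple crowdsourcing contests with participation costs. In \emph{Proceedings of HCOMP 2017}.
\bibitem[Tan and Yilankaya(2006)]{ty} Tan, G. and Yilankaya, O. (2006). Equilibria in second price auctions with participation costs. \emph{Journal of Economic Theory}, 130(1):205--219.
\end{thebibliography}

\appendix

\section{Preliminaries}

Integrals without limits are over $t\in[0,1]$. We call $h(x)=-\ln(1-x)$ the \emph{intensity} of $x$. Intensities add: $h(P(\bx))=\sum_ih(x_i)$. Put $\omega_t(u)=1-t+te^{-u}$, so that $\omega_t(h(x))=1-tx$.

We use Chebyshev's integral inequality in the following form. Multiplying a density on $[0,1]$ by a non-increasing function and renormalizing weakly lowers its mean, and a non-decreasing function weakly raises it.

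\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] $\sum_ix_ic_i(\bx)=qVP(\bx)$.
\item[(ii)] With $R_{ij}(t)=\prod_{l\ne i,j}(1-tx_l)$, we have $c_i(\bx)-c_j(\bx)=qV(x_i-x_j)\int tR_{ij}$. In particular, $c_i(\bx)>c_j(\bx)$ if and only if $x_i>x_j$.
\item[(iii)] $\ln\omega_t$ is convex, and $\omega_t(\sigma)\le\omega_t(\sigma')^{\sigma/\sigma'}$ for $0<\sigma\le\sigma'$. Also $\omega_t(u)\ge e^{-tu}$, strictly if $u>0$ and $0<t<1$.
\item[(iv)] $\beta=-(\ln\zeta)'$ is strictly decreasing, and $\beta(0)=1/2$.
\item[(v)] $nx_n^*\to\lambda^*$, and hence $P_n\to P_\infty$.
\end{itemize}
\end{lemma}

Part (i) is noted by \citet{gpb}. Part (v) is GMP's limit, which we verify under our hypotheses.

\begin{proof}
For (i), integrate $-Q_{\bx}'(t)=\sum_ix_i\prod_{j\ne i}(1-tx_j)$. Part (ii) follows from \eqref{eq:ci}. For (iii), $\omega_t$ is the Laplace transform of a Bernoulli variable with mean $t$. It is thus log-convex with $\omega_t(0)=1$, and the last claim is Jensen's inequality. For (iv), $-\beta'(\lambda)$ is the variance of the density proportional to $e^{-\lambda t}$.

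For (v), fix $\lambda>0$ and note that $\phi_n(\lambda/n)\to\zeta(\lambda)$. If $\lambda<\lambda^*$, then $qF(qV\phi_n(\lambda/n))$ has a positive limit, so $x_n^*>\lambda/n$ for large $n$. If $\lambda>\lambda^*$, it is eventually zero, so $x_n^*<\lambda/n$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $\bx\in[0,q]^n$ be such that $c_i(\bx)>\lc$ if and only if $x_i>0$. Then $\bx$ is an equilibrium under some distribution with lowest cost $\lc$ and bounded density. If moreover $|x_i/q-F(c_i(\bx))|\le\delta$ for all $i$, where $0<\delta\le1$, then $\bx$ is an equilibrium under some $\tilde F$ with lowest cost $\lc$ and $\|\tilde F-F\|_\infty\le3\delta$.
\end{lemma}

\begin{proof}
For $c\ge\lc$, let $H(c)=(1-\delta)F(c)+\delta(1-e^{-(c-\lc)})$. This function is strictly increasing and within $\delta$ of $F$. Let $\psi$ be the piecewise linear function through $(0,0)$, $(1,1)$ and the points $(H(c_i(\bx)),x_i/q)$ with $x_i>0$. By Lemma~\ref{lem:basic}(ii), $\psi$ is well defined and strictly increasing until it reaches one. It differs from the identity by at most $2\delta$ at the nodes, hence everywhere. So $\tilde F=\psi\circ H$ proves the second claim. The first is the case $\delta=1$.
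\end{proof}

\begin{lemma}\label{lem:cont}
Let $\bx^n$ converge to $(\lambda;x_1,x_2,\dots)$, and let $Q(t)=e^{-\lambda t}\prod_i(1-tx_i)$. Then $Q_{\bx^n}\to Q$ pointwise on $[0,1]$, and $c_i(\bx^n)\to qV\int Q(t)/(1-tx_i)$ for each $i$.
\end{lemma}

\begin{proof}
Take $K$ with $x_K<1/2$. Since $|\ln(1-y)+y|\le y^2$ on $[0,1/2]$, for large $n$,
\[
\Bigl|\sum_{j>K}\ln(1-tx_j^n)+t\sum_{j>K}x_j^n\Bigr|\le x_K^n\sum_jx_j^n .
\]
Moreover, $\sum_{j>K}x_j^n\to\lambda+\sum_{j>K}x_j$. Letting $n\to\infty$ and then $K\to\infty$ gives the first claim. The second follows by dominated convergence.
\end{proof}

In an equilibrium of a reward scheme, agent $i$'s threshold $c_i$ is again her expected reward from searching. Thus $c_i\le qV$ and $x_i=qF(c_i)$. For a set $S$ of agents, let $P_S=1-\prod_{i\in S}(1-x_i)$. The next lemma is the analogue of the feasibility condition of \citet{border}.

\begin{lemma}\label{lem:border}
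Every equilibrium of a reward scheme satisfies
\begin{equation}\label{eq:border}
\sum_{i\in S}x_ic_i\le qVP_S\qquad\text{for all }S.
\end{equation}
Conversely, if $c_1,\dots,c_n>\lc$ and $x_i=qF(c_i)$ satisfy \eqref{eq:border}, then these thresholds form an equilibrium of some scheme.
\end{lemma}

\begin{proof}
Agent $i$ receives $F(c_i)c_i=x_ic_i/q$ in expectation. The members of $S$ together receive at most $V$, and nothing unless one of them finds the bug. This gives \eqref{eq:border}.

For the converse we use the following theorem of \citet{edmonds}. Let $r$ be a non-decreasing submodular set function with $r(\emptyset)=0$. Then each vertex of the polytope $\{y\ge0:\sum_{i\in S}y_i\le r(S)\text{ for all }S\}$ arises from an ordered list $i_1,\dots,i_l$ by setting $y_{i_j}=r(\{i_1,\dots,i_j\})-r(\{i_1,\dots,i_{j-1}\})$, with $y_i=0$ off the list.

The function $r(S)=VP_S$ qualifies. Each vertex is then the vector of expected payments of the rule that gives $V$ to the highest-listed finder. So some lottery over these rules pays each $i$ exactly $F(c_i)c_i$ in expectation when the proposed thresholds are used. Only searchers are paid, so $i$ expects $c_i$ from searching, and her threshold is a best response.
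\end{proof}

\begin{lemma}\label{lem:gamma}
$1.38197\le\gamma\le1.382$.
\end{lemma}

\begin{proof}
Take the list $1,\frac13,\frac1{21}$ and add a fourth entry that brings the sum to $Z=1.38197$. Then $Z(Z-1)<0.52788<\frac12+\frac1{36}+\frac1{9702}\le\sum_iw(z_i)$, so the list is admissible.

For the upper bound we use
\[
w(z)\le\frac{z}{m(z)(m(z)-1)},\qquad w(z)\le z^3,\qquad w(z)\le z-\tfrac12\ \text{ if }z>\tfrac12 .
\]
The second inequality holds because $1/m(z)\ge z/(1+z)$. Suppose an admissible list has $Z\ge1.382$. Since $w(z)\le z/2$, we have $Z\le3/2$. If no entry exceeds $1/2$, then $\sum_iw(z_i)\le Z/6$. If at least two do, then $\sum_iw(z_i)\le Z-1$. Both contradict \eqref{eq:adm}, so exactly one entry exceeds $1/2$.

Let $T\ge Z-1$ be the sum of the other entries and $W$ the sum of their weights. The large entry has weight at most $Z-T-1/2$, so \eqref{eq:adm} gives
\begin{equation}\label{eq:W}
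W\ge T+(Z-1)^2-\tfrac12\ge T-0.354076 .
\end{equation}
As $W\le T/6$, it follows that $0.382\le T\le0.425$. Let $z$ be the largest of these other entries. If $z\le1/4$, then $W\le T/20<0.022$, contradicting \eqref{eq:W}. Otherwise we use $W\le w(z)+(T-z)^3$. This bound increases in $z$ on $(\frac14,\frac13]$ and on $(\frac13,T]$, because there $w'\ge\frac14>3(T-z)^2$. Hence
\[
W\le\max\bigl\{\tfrac1{36}+(T-\tfrac13)^3,\ T(T-\tfrac13)\bigr\}.
\]
Both terms are below $0.0279$ at $T=0.382$ and have slope below one on $[0.382,0.425]$. The last expression in \eqref{eq:W} equals $0.027924$ at $T=0.382$ and has slope one. This is a contradiction.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
(i) Suppose $\bx$ is an asymmetric equilibrium. Let $j$ have the smallest coordinate and let $x_i>x_j$. Write $c=c_j(\bx)$ and $c'=c_i(\bx)$, so that $0<c<c'$. With $A=\int R_{ij}$ and $b=\int tR_{ij}/A$,
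\[
c'=qVA(1-bx_j),\qquad c=qVA(1-bx_i).
\]
Hence $c'(1-bx_i)=c(1-bx_j)$, that is, $c'-c=qb\,[c'F(c')-cF(c)]$. The ratio $R_{ij}(t)/(1-tx_j)^{n-2}$ is non-increasing in $t$, so $b\le\beta_n(x_j)$ by Chebyshev's inequality. Thus \eqref{eq:unique} fails.

Conversely, suppose \eqref{eq:unique} fails at $(c,c')$. For this $c$ it holds when $c'$ is large, because $q\beta_n\le1/2$. Raising $c'$ if necessary, we may assume that its two sides are equal. Put $x=qF(c)$, $x'=qF(c')$ and $b=\beta_n(x)$. Then $c'(1-bx')=c(1-bx)$, which forces $x'>x$. Let $A=\int(1-tx)^{n-2}$ and choose $V$ with $c'=qVA(1-bx)$. Then $c=qVA(1-bx')$ and $qV\ge c'>\lc$. So $(x',x,\dots,x)$ is an asymmetric equilibrium.

(ii) We have $\beta_n\le\beta_2\equiv1/2$. So \eqref{eq:unique} holds for all $n$ if and only if it holds for $n=2$, where it is the stated monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
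(i) We may assume that all $x_i<1$. Let $j$ have the smallest coordinate. If $c_j(\bx)>c_n^*$, then all coordinates are at least $x_n^*$, and \eqref{eq:ci} gives $c_j(\bx)\le c_n^*$, a contradiction. Hence $c_j(\bx)\le c_n^*$.

Let $h(y)$ be the average intensity of the agents other than $j$. By convexity of $\ln\omega_t$, we have $\prod_{i\ne j}(1-tx_i)\ge(1-ty)^{n-1}$. Therefore $qV\phi_n(y)\le c_j(\bx)\le qV\phi_n(x_n^*)$, so $y\ge x_n^*$. It follows that
\[
1-P(\bx)\le(1-y)^{n-1}\le(1-x_n^*)^{n-1}=(1-P_n)^{(n-1)/n}.
\]
The claims on limits follow from Lemma~\ref{lem:basic}(v).

\medskip
(ii) If $q=1$, then $\overline P=1$. Let $q<1$ and $\bar u=h(q)$. Let $u_1\ge\dots\ge u_\ell>0$ be the positive intensities of an equilibrium, with sum $U$. If $U\le k\bar u$, then $P(\bx)\le1-(1-q)^k\le\overline P$. Assume $U>k\bar u$.

\step{1} Consider the function $Y(v)=\int\prod_{i<\ell}\omega_t(v_i)$ on the polytope
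\[
\Bigl\{v\in\mathbb R^\ell:\ \bar u\ge v_1\ge\dots\ge v_\ell\ge0,\ \textstyle\sum_iv_i=U\Bigr\}.
\]
It is convex, since its integrand is log-convex. Agent $\ell$ searches with positive probability, so $Y(u_1,\dots,u_\ell)>a$. Hence $Y>a$ at some vertex.

A vertex has at most one distinct value in $(0,\bar u)$, since two such blocks of coordinates could be moved in opposite directions. It thus consists of $j\ge0$ coordinates equal to $\bar u$, then $l\ge1$ coordinates equal to some $\sigma\in(0,\bar u]$, and then zeros. Consequently
\[
\int\omega_t(\bar u)^j\,\omega_t(\sigma)^{l-1}>a,\qquad j\bar u+l\sigma=U .
\]

\step{2} Let $l'=\lceil l\sigma/\bar u\rceil\le l$ and $\sigma'=l\sigma/l'\in[\sigma,\bar u]$. By Lemma~\ref{lem:basic}(iii), $\omega_t(\sigma)^l\le\omega_t(\sigma')^{l'}$. Since $\omega_t(\sigma)\ge\omega_t(\sigma')$, also $\omega_t(\sigma)^{l-1}\le\omega_t(\sigma')^{l'-1}$. Using Lemma~\ref{lem:basic}(iii) once more,
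\begin{equation}\label{eq:vertex}
a<\int\omega_t(\bar u)^j\,\omega_t(\sigma')^{l'-1}\le\int(1-tq)^{(U-\sigma')/\bar u}.
\end{equation}
As $\int(1-tq)^k\le a$, we obtain $j\le(U-\sigma')/\bar u<k$. Hence $k<U/\bar u<k+1$, and $j+l'=\lceil U/\bar u\rceil=k+1$. The first inequality in \eqref{eq:vertex} now says that $s=1-e^{-\sigma'}$ is smaller than $s_j$. Therefore $P(\bx)=1-(1-q)^j(1-s)^{k+1-j}\le\overline P$.

\medskip
(iii) If $q<1$, Lemma~\ref{lem:basic}(iii) gives $\zeta(k\bar u)<\int(1-tq)^k\le a$. So $k\bar u>\lambda^*$ and $\overline P>P_\infty$. If $q=1$, then $\overline P=1>P_\infty$.

Fix $p\in(P_\infty,\overline P)$ and let $U=h(p)>\lambda^*$. Take the profile that attains \eqref{eq:Pbar}: either $k$ coordinates $q$, or $j$ coordinates $q$ and $k+1-j$ coordinates $s_j$. All its thresholds exceed $\lc$ in the first case and are at least $\lc$ in the second. Multiply it by the factor in $(0,1)$ that makes the probability of success equal to $p$. In the resulting profile $\bx$, all thresholds exceed $\lc$.

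If $\int Q_{\bx}\le a$, keep this profile. Otherwise pad it with zeros to length $N$, and move its intensities along the segment to $(U/N,\dots,U/N)$. The probability of success stays equal to $p$. For large $N$ the coordinates stay in $[0,q]$, and at the endpoint $\int Q_{\bx}$ is close to $\zeta(U)<a$. Stop at a point where $\int Q_{\bx}=a$. There, $c_i(\bx)>qV\int Q_{\bx}=\lc$ whenever $x_i>0$.

In both cases we have a profile with $P(\bx)=p$ and $c_i(\bx)>\lc\ge qV\int Q_{\bx}$ for all $i$ with $x_i>0$. An agent with $x_i=0$ has threshold $qV\int Q_{\bx}$. Lemma~\ref{lem:realize} supplies a distribution under which $\bx$ is an equilibrium, and it remains one when any number of zeros is appended.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
(i) If $x_i^n>0$, then $c_i(\bx^n)>\lc$. So $\sum_ix_i^n\le1/a$ by Lemma~\ref{lem:basic}(i). A diagonal argument gives a subsequence along which every coordinate and the sum converge. By Fatou's lemma, this subsequence converges to some $(\lambda;x_1,x_2,\dots)$ with $\lambda\ge0$.

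By Lemma~\ref{lem:cont}, $P(\bx^n)\to1-Q(1)$ and $c_i(\bx^n)\to c_i:=qV\int Q(t)/(1-tx_i)$. Since $F_n\to F$ uniformly, $x_i=qF(c_i)$, which is \eqref{eq:L1}. As $i\to\infty$, we have $x_i\to0$ and $c_i\to qV\int Q$. Hence $F(qV\int Q)=0$, that is, $\int Q\le a$. If this inequality is strict, then $c_K<\lc$ for some $K$. For large $n$, it follows that $x_i^n=0$ for all $i\ge K$, so $\lambda=0$. This proves \eqref{eq:L2}.

\medskip
(ii) If $\lambda=0$ and there are finitely many insiders, then $(x_1,\dots,x_n)$ is an equilibrium under $F$ for large $n$. In all other cases $\int Q=a$. This is part of \eqref{eq:L2} if $\lambda>0$. With infinitely many insiders, it follows from \eqref{eq:L2} and $\lc<c_i\to qV\int Q$.

If $\lambda=0$, let $\bx^n=(x_1,\dots,x_n)$. If $\lambda>0$, let $\ell_n$ be the smaller of $\lfloor n/2\rfloor$ and the number of insiders. Let $\bx^n$ then consist of $x_1,\dots,x_{\ell_n}$ and $n-\ell_n$ coordinates of intensity $\lambda/(n-\ell_n)$, in sorted order. In both cases $\bx^n\in(0,q]^n$ for large $n$, and $\bx^n$ converges to the given limit equilibrium. By Lemma~\ref{lem:basic}(iii), $Q_{\bx^n}\ge Q$. Hence $c_i(\bx^n)>qV\int Q=\lc$ for all $i\le n$.

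For each fixed $i$, both $x_i^n$ and $qF(c_i(\bx^n))$ tend to $x_i$, by Lemma~\ref{lem:cont} and \eqref{eq:L1}. Both are non-negative and non-increasing in $i$, and $x_i\to0$. Their difference therefore tends to zero uniformly in $i$. Lemma~\ref{lem:realize} now provides the distributions $F_n$.

\medskip
(iii) The claim is clear if $Q(1)=0$. Otherwise write $Q(1)=e^{-U}$. As $x_1>0$, Lemma~\ref{lem:basic}(iii) gives $Q(t)>e^{-Ut}$ on $(0,1)$. So $\zeta(U)<\int Q\le a$, and $U>\lambda^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Steps 1 to 3 establish (i) and (ii). Steps 4 and 5 establish (iii) and (iv).

\step{1} \emph{An insider contradicts \eqref{eq:C}.} Take a limit equilibrium with $x_1>0$, and let $R(t)=e^{-\lambda t}\prod_{i\ge2}(1-tx_i)$. By \eqref{eq:L1}, $a<\int R\le1$. So $\int R=\zeta(\mu)$ for some $\mu\in[0,\lambda^*)$, and $x_1=\hat x(\mu)$.

The function $\ln R(t)+\mu t$ is concave on $[0,1)$ and vanishes at zero. Hence there is $t_0\in[0,1]$ such that $R(t)-e^{-\mu t}$ is non-negative before $t_0$ and non-positive after it. This difference has integral zero, so
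\[
\int t\,\bigl(R(t)-e^{-\mu t}\bigr)=\int(t-t_0)\bigl(R(t)-e^{-\mu t}\bigr)\le0 .
\]
Therefore $a\ge\int Q=\int R-x_1\int tR\ge D(\mu)$, and \eqref{eq:C} fails. Under \eqref{eq:C}, the Poisson limit is thus the only limit equilibrium. By Proposition~\ref{prop:limit}(i), every sequence of equilibria then converges to it, so $\sum_ix_i^n/q\to\kappa$ and $P(\bx^n)\to P_\infty$.

\step{2} \emph{Constructing an insider.} Suppose that $D(\lambda)<a$, or that $\lambda=0$ and $D(0)\le a$. Let $\hat x=\hat x(\lambda)$ and $y_n=1-e^{-\lambda/(n-1)}$. By Lemma~\ref{lem:basic}(iii), $\phi_n(y_n)\ge\zeta(\lambda)$. For large $n$ we also have $\int(1-t\hat x)(1-ty_n)^{n-2}\le a$. Fix such an $n$.

For $x\in[\hat x,q]$, let $y(x)$ be the solution of
\[
y=qF\Bigl(qV\int(1-tx)(1-ty)^{n-2}\Bigr).
\]
The right-hand side is jointly continuous and non-increasing in $y$, so $y(x)$ is unique and continuous in $x$. The right-hand side vanishes at $y=y_n$, so $y(x)\le y_n$. The continuous map $x\mapsto qF(qV\phi_n(y(x)))$ therefore sends $[\hat x,q]$ into itself, and has a fixed point $x$. The profile $\bx^n=(x,y(x),\dots,y(x))$ is an equilibrium.

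Every subsequential limit of these equilibria has $x_1\ge\hat x>0$. Proposition~\ref{prop:limit}(i) and (iii) give $\liminf_nP(\bx^n)>P_\infty$. This proves the first claim in (ii). If \eqref{eq:C} fails in any other way, then $D(\lambda)=a$ for some $\lambda$, and $(\lambda;\hat x(\lambda),0,0,\dots)$ is a limit equilibrium. This completes (i).

\step{3} \emph{Exceptional prizes.} As $\lambda$ runs through $[0,\lambda^*)$, the number $c=qV\zeta(\lambda)$ runs through $(\lc,qV]$, and
\begin{equation}\label{eq:D}
qVD(\lambda)=c\,\bigl(1-\beta(\lambda)\,qF(c)\bigr).
\end{equation}
Call $V$ exceptional if both \eqref{eq:C} and the hypothesis of (ii) fail. Then \eqref{eq:D} equals $\lc$ for some $\lambda>0$, with $c<qV$. For a prize $V'\in(c/q,V)$, the same $c$ corresponds to some $\lambda'<\lambda$. Since $\beta(\lambda')>\beta(\lambda)$, the hypothesis of (ii) holds at $V'$. So each exceptional prize is the right end of an open interval without exceptional prizes. These intervals are disjoint, so there are at most countably many.

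\step{4} If $c\,(1-qF(c)/2)>\lc$ for all $c>\lc$, then \eqref{eq:D} and $\beta\le1/2$ give \eqref{eq:C} for every $V$. If the inequality fails at some $c>\lc$, then $D(0)\le a$ for $V=c/q$, and (ii) applies.

\step{5} Assume \eqref{eq:C} and $\limsup_{c\downarrow\lc}f(c)<f^*$, and take any sequence of equilibria. By Step~1 and Lemma~\ref{lem:cont}, $c_1(\bx^n)\to\lc$ and
\[
q^2V\int tR_{1n}\to q^2V\zeta(\lambda^*)\beta(\lambda^*)=1/f^* .
\]
By Lemma~\ref{lem:basic}(ii), there is $\theta<1$ such that, for large $n$,
\[
c_1(\bx^n)-c_n(\bx^n)=q^2V\bigl[F(c_1(\bx^n))-F(c_n(\bx^n))\bigr]\int tR_{1n}\le\theta\,\bigl[c_1(\bx^n)-c_n(\bx^n)\bigr].
\]
So the largest and smallest thresholds coincide, and $\bx^n$ is symmetric. As the sequence was arbitrary, the equilibrium is unique for all large $n$. If instead $\liminf_{c\downarrow\lc}f(c)>f^*$, then $c\,\beta(\lambda)\,qF(c)>c-\lc$ for $c$ close to $\lc$. By \eqref{eq:D}, $D(\lambda)<a$.
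\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Assume \eqref{eq:open}, and take an equilibrium of any scheme with total intensity $U>0$. By \eqref{eq:border},
\[
qV(1-e^{-U})\ge\sum_ix_ic_i\ge\lc\sum_ih(x_i)=\lc\,U .
\]
So $\zeta(U)\ge a$, and $U\le\lambda^*$.

Now let \eqref{eq:open} fail at $c$. Put $x=qF(c)$, $u=h(x)$ and $y=c/(qV)\le1$, so that $xy<au$. If $u>\lambda^*$, then $P_1\ge x>P_\infty$. Otherwise note that $xy+a(\lambda^*-u)<a\lambda^*=1-e^{-\lambda^*}$. We can therefore choose $\mu\in(\lambda^*-u,\lambda^*)$ with
\begin{equation}\label{eq:mu}
xy+a\mu<1-e^{-u-\mu}\qquad\text{and}\qquad a\mu<1-e^{-\mu}.
\end{equation}
Give one agent the threshold $c$, and give $N$ further agents the threshold that yields intensity $\mu/N$. As $N\to\infty$, this threshold tends to $\lc$, and the sum of $x_ic_i/(qV)$ over the $N$ agents tends to $a\mu$.

The slack in \eqref{eq:border} is concave in the number of these $N$ agents that belong to $S$. It suffices to check the sets that contain none or all of them. The former satisfy \eqref{eq:border} because $y\le1$. The latter satisfy it for large $N$ by \eqref{eq:mu}. Lemma~\ref{lem:border} gives a scheme with probability of success $1-e^{-u-\mu}>P_\infty$.
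\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Let $M$ be the set of all positive integers for the first bound, and $M=\{1,\dots,n\}$ for the second. Put $p=\sup_{m\in M}P_m>0$. We may assume $p<1$. Let $L=h(p)$ and $\xi_m=1-e^{-L/m}$, so that $x_m^*\le\xi_m$ for $m\in M$.

Take an equilibrium of any scheme, with $n$ agents in the case of the second bound. Each agent has $x_i\le qF(qV)=P_1\le\xi_1$. If $x_i>0$, define $m_i\ge2$ by $\xi_{m_i}<x_i\le\xi_{m_i-1}$. Let $S=\{i:x_i>0,\ m_i\in M\}$ and $Z=P_S/p$. We show that $Z\le\gamma$. This is the first bound. It also gives the second, because the at most $n$ agents outside $S$ then have $x_i\le\xi_n$, and together succeed with probability at most $p$. Since $\gamma>4/3$, we may assume $Z\ge4/3$.

\step{1} \emph{Passing to a list.} Let $i\in S$ and $m=m_i$. Since $x_i>\xi_m\ge x_m^*$,
\[
c_i>c_m^*\ge qV\phi_m(\xi_m)=\frac{qVp}{m\xi_m}.
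\]
Put $z_i=x_i/(m_i\xi_{m_i})$. Then \eqref{eq:border} gives $\sum_{i\in S}z_i\le Z$. As $m\xi_m=L\zeta(L/m)$ increases in $m$, we have $1/m_i<z_i\le1/(m_i-1)$. Thus $m(z_i)=m_i$.

For $\xi,y\in(0,1)$, let
\[
I(\xi,y)=\int\frac{t}{(1-t\xi)(1-ty)},
\]
which increases in both arguments. From $h(y)=y\int(1-ty)^{-1}$ we get the identity $h(y)=(y/\xi)\,h(\xi)+y(y-\xi)I(\xi,y)$. In particular,
\begin{align*}
h(x_i)&=Lz_i+w(z_i)\,(m_i\xi_{m_i})^2I(\xi_{m_i},x_i),\\
h(P_S)&=LZ+Z(Z-1)\,p^2I(p,P_S).
\end{align*}
Since $h(P_S)=\sum_{i\in S}h(x_i)$ and $\sum_{i\in S}z_i\le Z$,
\begin{equation}\label{eq:weighted}
Z(Z-1)\,p^2I(p,P_S)\le\sum_{i\in S}w(z_i)\,(m_i\xi_{m_i})^2I(\xi_{m_i},\xi_{m_i-1}).
\end{equation}

\step{2} \emph{Comparing the coefficients.} We claim that
\begin{equation}\label{eq:coef}
(m\xi_m)^2I(\xi_m,\xi_{m-1})\le p^2I(p,P_S)\qquad\text{for all }m\ge2 .
\end{equation}

Suppose $m\ge3$, and let $K(v)=\int(1-t)e^{vt}$. If $h(\xi)=v$, then
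\[
\xi^2I(\xi,\xi)=\xi h'(\xi)-h(\xi)=e^v-1-v=v^2K(v),
\]
so $I(\xi,\xi)=K(v)/\zeta(v)^2$. The function $K$ is log-convex with $K'(0)/K(0)=1/3$. Hence $(\ln K)'\ge1/3$ on $[0,\infty)$, while $(\ln\zeta)'\ge-1/2$ there. Put $u=L/m$ and $v=L/(m-1)$. Then $v-u\le(L-v)/3$, because $m(m-2)\ge3$. The left-hand side of \eqref{eq:coef} is therefore at most
\[
L^2\,\frac{\zeta(u)^2}{\zeta(v)^2}\,K(v)\le L^2e^{v-u}K(v)\le L^2K(L)=p^2I(p,p)\le p^2I(p,P_S).
\]

Suppose $m=2$, and write $\xi=\xi_2$. Then $\xi_1=p=\xi(2-\xi)$. From $Z\ge4/3$ we get $p\le3/4$ and $\xi\le1/2$. The ratio $I(p,P_S)/I(\xi,p)$ is the expectation of the increasing convex function $(1-t\xi)/(1-tP_S)$ under the density proportional to $t/[(1-t\xi)(1-tp)]$. By Chebyshev's inequality, this density has mean at least $2/3$. Jensen's inequality gives
\[
\frac{I(p,P_S)}{I(\xi,p)}\ge\frac{1-2\xi/3}{1-2P_S/3}\ge\frac{1-2\xi/3}{1-8p/9}\ge\frac1{(1-\xi/2)^2}=\frac{4\xi^2}{p^2}.
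\]
The last inequality holds because
\[
(1-\tfrac\xi2)^2(1-\tfrac{2\xi}3)-\bigl(1-\tfrac89\xi(2-\xi)\bigr)=\tfrac\xi9+\tfrac{\xi^2}{36}-\tfrac{\xi^3}6>0\qquad\text{for }0<\xi\le\tfrac12 .
\]

This proves \eqref{eq:coef}. With \eqref{eq:weighted}, it yields $Z(Z-1)\le\sum_{i\in S}w(z_i)$. If $\sum_{i\in S}z_i<Z$, append entries that bring the sum to $Z$. Since $w\ge0$, the resulting list is admissible, so $Z\le\gamma$.

\step{3} \emph{Tightness of $\gamma$.} Let $z_1,\dots,z_\ell$ now be any admissible list, with sum $Z$, and put $m_i=m(z_i)$. Every sublist is admissible. This is clear if its sum $Z'$ is at most one. Otherwise $Z(Z-1)-Z'(Z'-1)\ge Z-Z'$, which is at least the total weight of the removed entries. Rearranging \eqref{eq:adm} for a sublist $S$ gives
\begin{equation}\label{eq:pairs}
\sum_{i,j\in S,\ i\ne j}z_iz_j\le\sum_{i\in S}z_i\Bigl(1-\frac1{m_i}\Bigr),
\end{equation}
where the first sum is over ordered pairs.

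Fix $\theta<1$ with $\theta z_i>1/m_i$ for all $i$. For small $\varepsilon>0$, let $q=\varepsilon$ and $V=1/\varepsilon$. Define
\[
d_m=\phi_m(\varepsilon/m)=\frac{1-(1-\varepsilon/m)^m}{\varepsilon}=1-\frac\varepsilon2\Bigl(1-\frac1m\Bigr)+O(\varepsilon^2),\qquad c_i=d_{m_i}+\varepsilon^2z_i .
\]
The sequence $d_m$ decreases strictly from $1$ to $\zeta(\varepsilon)$, and $d_{m_i}<c_i<d_{m_i-1}$ for small $\varepsilon$. Let $F$ interpolate linearly between the values $F(d_m)=1/m$ for $m\ge1$ and $F(c_i)=\theta z_i$ for $i\le\ell$, with $F(\zeta(\varepsilon))=0$. It is continuous and strictly increasing on $[\zeta(\varepsilon),1]$. Under $F$ we have $x_m^*=\varepsilon/m$, so $P_m=\varepsilon d_m\le\varepsilon$ for all $m$.

The thresholds $c_i$ give $x_i=\varepsilon\theta z_i$. By Bonferroni's inequality, for nonempty $S$,
\[
P_S-\sum_{i\in S}x_ic_i\ge\frac{\varepsilon^2\theta}2\Bigl[\sum_{i\in S}z_i\Bigl(1-\frac1{m_i}\Bigr)-\theta\sum_{i,j\in S,\ i\ne j}z_iz_j\Bigr]-O(\varepsilon^3).
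\]
The bracket is positive by \eqref{eq:pairs} and $\theta<1$. For small $\varepsilon$, Lemma~\ref{lem:border} therefore gives a scheme with probability of success $\varepsilon\theta Z-O(\varepsilon^2)$. Letting $\varepsilon\to0$, then $\theta\to1$, and then $Z\to\gamma$ shows that $\gamma$ cannot be lowered.

\step{4} \emph{Tightness of $1+\gamma$.} In Step~3, fix $n>\max\{\ell,m_1,\dots,m_\ell\}$. Redefine $F$ below $d_n$ by linear interpolation between $F(0)=0$, $F(\varepsilon)=\theta/n$ and $F(d_n)=1/n$. This leaves $P_1,\dots,P_n$ unchanged. Add $n-\ell$ agents with threshold $\varepsilon$, so that each has $x_i=\varepsilon\theta/n$.

All $n$ coordinates sum to at most $3\varepsilon$. Adding a new agent $i$ to a set thus raises the right-hand side of \eqref{eq:border} by at least $(1-3\varepsilon)x_i$, and the left-hand side by $\varepsilon x_i$. So \eqref{eq:border} still holds for small $\varepsilon$. The resulting scheme succeeds with probability $\varepsilon\theta(Z+1-\ell/n)-O(\varepsilon^2)$. Letting $\varepsilon\to0$, $n\to\infty$, $\theta\to1$ and $Z\to\gamma$, in this order, shows that $1+\gamma$ cannot be lowered.
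\end{proof}

\end{document}
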